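# Optimal interaction-free measurement over all adaptive strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interaction-free measurement (IFM) detects an object while keeping the probability $P_{\rm loss}$ of disturbing it small. We determine the minimum of $P_{\rm loss}$ exactly, for every number $N$ of interrogation cycles, every error tolerance and every finite-dimensional object, over all adaptive quantum strategies. The minimum is given by a single-cycle quantity, which has a closed form for a semitransparent object. When a cycle may contain many photons, we find the sharp leading term of the mean number of absorbed photons, and show that entanglement lowers it by an unbounded factor for weak absorbers. We also classify the discrimination of two absorbing objects. The optimal loss is eventually zero, of order $\kappa^{-2N}$ for an explicit $\kappa>1$, of order $1/N$, or bounded away from zero. Two polarizers already give the exponential rate, which answers a question of Hasenöhrl and Wolf in the negative.

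## I. Introduction

An absorbing object changes the state of a photon even in the runs where it absorbs nothing. Elitzur and Vaidman [1] used this effect to detect an opaque object. Kwiat *et al.* [2] then made the absorption probability arbitrarily small by means of the quantum Zeno effect. This paper asks how small it can be when the object is interrogated only $N$ times.

### A. Interaction-free measurement

In the Zeno scheme, a photon occupies either a reference path $|1\rangle$ or a path $|2\rangle$ that may contain the object. Each cycle rotates its state by $\theta=\pi/2N$. With an empty path, $|1\rangle$ is carried to $|2\rangle$ after $N$ cycles. An opaque object holds the photon in $|1\rangle$ with probability $\cos^{2N}\theta$, so the two cases give orthogonal outputs.

### B. Finite rounds and general strategies

A semitransparent object multiplies the amplitude of $|2\rangle$ by some $a\in[0,1)$. Zhou and Yung [3] kept the rotation $\theta$ fixed and optimized the input state. They showed that the error probability $P_{\rm error}$ can vanish iff $\sin\theta\le(1-a)/(1+a)$. Their best zero-error input $|\varphi_+\rangle$ has

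$$
P_{\rm loss}=q\left\{1-\left[\frac{(1+a)\cos\theta+\sqrt{(1-a)^2-(1+a)^2\sin^2\theta}}{2}\right]^{2N}\right\}\simeq q\,\frac{1+a}{1-a}\,\frac{\pi^2}{4N},\tag{1}
$$

where $q$ is the prior probability that the object is present. They also showed that an entangled idler photon does not help in this interferometer.

The input state is only one of the available choices. An experimenter may also vary the operation between cycles, keep a quantum memory, use feedback, or send several photons together. The object may shift the phase or act on several modes, and the alternative hypothesis may be a second object. We allow all of these.

### C. Related works

Mitchison and Massar [4] constructed a zero-error Zeno protocol for any transmission amplitude. They also proved that two partial transparencies cannot be distinguished with vanishing absorption. Their bound, like the bounds on absorbed photon number in Ref. [5], does not depend on $N$. Wildfeuer [6] recently studied the information gained per absorbed photon in the fixed Zeno chain. Chaturvedi *et al.* [7] wrote adaptive interaction-free localization as an optimization over quantum combs and solved instances with few rounds.

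The strongest general results known to us are those of Hasenöhrl and Wolf [8]. They characterized the pairs of channels for which loss and error can both tend to zero, and gave a protocol with loss $O(1/N)$. Under an additional condition they stated a lower bound $C(1-2P_e)^4/N$, where $P_e$ is the error probability. They observed that the $1/N$ law fails if both channels are isometric, and different, on a common subspace containing the vacuum. They left open whether this is the only exception, and considered it plausible (Sec. 2 of the arXiv version).

Two of our tools are borrowed. Tracking the angle between the two hypotheses is the usual way to count the queries needed for perfect discrimination [9–11], and we extend it to account for loss. Splitting a Gram matrix into a queried part and an idle part comes from query complexity [12, 13].

### D. Main results

**For one object against an empty path:**

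- The minimal loss over all strategies is $q[1-R(\Theta/N)^{2N}]$. The angle $\Theta$ is fixed by the error tolerances, and $R$ is defined by a single use of the object (Theorem 1).
- For a semitransparent object and at most one photon per cycle, $R$ has a closed form (Theorem 2). In particular, no adaptive strategy improves on Eq. (1) at zero error.
- With unrestricted photon number, the minimal mean number of absorbed photons is $\gamma\pi^2/4N+O(N^{-2})$ for an explicit $\gamma<5.01$ (Theorem 3). The single-photon coefficient $(1+a)/(1-a)$ is unbounded.

**For two objects:**

- We determine the order of the optimal loss for every finite-dimensional pair (Theorem 4).
- Two polarizers can be distinguished without error and with loss at most $\frac92\,3^{-N}$, although they fall outside the exception of Ref. [8].

Section II defines the model and Sec. III solves it for one object. Section IV treats semitransparent objects, Sec. V treats two objects, and Sec. VI concludes.

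## II. The general model

The probe has a Hilbert space $\mathcal H$ containing a vacuum $|v\rangle$. It is finite dimensional except in Theorem 3. An object is an isometry $T:\mathcal H\to\mathcal H\otimes\mathcal H_E$ with $T|v\rangle=|v\rangle|g\rangle$, and each cycle uses a fresh copy of $\mathcal H_E$. Following Refs. [4, 8], a *loss* occurs when the object is found outside $|g\rangle$. The branch without loss evolves under

$$
K=\langle g|T,\qquad \|K\|\le1,\qquad K|v\rangle=|v\rangle .
$$

An empty path has $K=I$. We compare hypotheses $A$ and $B$, with operators $K_A,K_B$ and priors $1-q,\,q$, where $0<q<1$.

An *$N$-cycle strategy* consists of an initial state of the probe and an arbitrary ancilla, arbitrary channels between the cycles, and a final measurement $\{\Pi_A,\Pi_B\}$. This includes feedback. It also includes early stopping, since the vacuum can be sent in the remaining cycles.

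By enlarging the ancilla, we may take the initial state to be pure and the channels to be isometries $U_k$. The unnormalized states without loss are then

$$
\psi_k=K_AU_k\psi_{k-1},\qquad \phi_k=K_BU_k\phi_{k-1},\qquad \psi_0=\phi_0,
$$

where identities on the ancilla are omitted. The probabilities of at least one loss are $\Lambda_A=1-\|\psi_N\|^2$ and $\Lambda_B=1-\|\phi_N\|^2$. We define

$$
P_{\rm loss}=(1-q)\Lambda_A+q\Lambda_B,\qquad
P_{\rm error}=(1-q)\langle\psi_N|\Pi_B|\psi_N\rangle+q\langle\phi_N|\Pi_A|\phi_N\rangle .
$$

Thus $P_{\rm error}$ counts wrong answers in runs without loss. The total probability of a wrong answer lies between $P_{\rm error}$ and $P_{\rm error}+P_{\rm loss}$. It equals $P_{\rm error}$ when a missing photon reveals the hypothesis, as in Ref. [3]. A measurement with $P_{\rm error}=0$ exists iff $\langle\psi_N|\phi_N\rangle=0$.

For nonzero vectors, we call $|\langle x|y\rangle|/(\|x\|\|y\|)$ their *overlap* and write $\angle(x,y)$ for its arccosine. This angle obeys the triangle inequality [14, Sec. 9.2.2]. Two pairs of unit vectors with equal overlap are related by a unitary, up to phases. Between cycles we may therefore replace the two normalized states by any pair with the same overlap.

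## III. Reducing the strategy to a single cycle

Here $A$ is the empty path, so $K_A=I$ and $K_B=K$. We call the answers $A$ and $B$ NO and YES. For $0\le\delta\le\pi/2$, define $R(\delta)\ge0$ by

$$
R(\delta)^2=\max_\rho\left\{{\rm Tr}\,\rho K^\dagger K\;:\;|{\rm Tr}\,\rho K|^2\le\cos^2\!\delta\;{\rm Tr}\,\rho K^\dagger K\right\}.\tag{2}
$$

The maximum is over density matrices on $\mathcal H$, and we set $R(\delta)=0$ if none is feasible. This is a convex program whose size does not depend on $N$. By purification, $R(\delta)$ is the largest norm $\|Ku\|$ among unit vectors $u$ that the object turns through an angle of at least $\delta$. It is nonincreasing in $\delta$.

**Theorem 1.** *Let $\alpha,\beta\in[0,1]$ satisfy*

$$
\Theta:=\frac\pi2-\arcsin\sqrt\alpha-\arcsin\sqrt\beta\ \ge0 .
$$

*Every $N$-cycle strategy with $\Pr({\rm YES}\,|\,{\rm absent})\le\alpha$ and $\Pr({\rm NO}\,|\,{\rm present,\ no\ loss})\le\beta$ has*

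$$
P_{\rm loss}\ge q\left[1-R(\Theta/N)^{2N}\right].\tag{3}
$$

*If $R(\Theta/N)>0$, equality is attained by a strategy that applies the same two-dimensional rotation after every cycle.*

The proof rests on the following lemma, which says that unequal steps never help. It is proved in Appendix A.

**Lemma 1.** *If $\delta_1,\dots,\delta_N\in[0,\pi/2]$ have mean $\bar\delta$, then $\prod_kR(\delta_k)\le R(\bar\delta)^N$.*

*Proof of Theorem 1.* If $\phi_N=0$, Eq. (3) is trivial. Otherwise put

$$
u_k=\frac{U_k\phi_{k-1}}{\|\phi_{k-1}\|},\qquad r_k=\|Ku_k\|,\qquad \delta_k=\angle(u_k,Ku_k).
$$

Then $\|\phi_N\|=\prod_kr_k$. The reduced state of $u_k$ is feasible in Eq. (2), so $r_k\le R(\delta_k)$. Isometries preserve angles, and hence

$$
\angle(\psi_k,\phi_k)=\angle(U_k\psi_{k-1},Ku_k)\le\angle(\psi_{k-1},\phi_{k-1})+\delta_k .
$$

Let $\alpha'\le\alpha$ and $\beta'\le\beta$ be the actual error rates. Inserting $I=\Pi_A+\Pi_B$ into the final inner product and applying the Cauchy–Schwarz inequality gives

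$$
\cos\angle(\psi_N,\phi_N)\le\sqrt{\alpha'(1-\beta')}+\sqrt{(1-\alpha')\beta'}
=\sin\!\left(\arcsin\sqrt{\alpha'}+\arcsin\sqrt{\beta'}\right)\le\cos\Theta .
$$

Therefore

$$
\sum_k\delta_k\ge\Theta.\tag{4}
$$

Lemma 1 and monotonicity now give $\|\phi_N\|\le R(\bar\delta)^N\le R(\Theta/N)^N$, which is Eq. (3).

For attainability, the case $\Theta=0$ is met by sending the vacuum and answering YES with probability $\alpha$. So let $\delta=\Theta/N>0$ and take an optimal $\rho$. Mixing $\rho$ with $|v\rangle\langle v|$ does not lower ${\rm Tr}\,\rho K^\dagger K$, and it moves the angle continuously to zero. We may therefore assume equality in the constraint of Eq. (2).

Let $u$ purify $\rho$. There are a unit vector $w\perp u$ and a phase $\omega$ such that

$$
Ku=R(\delta)\,e^{i\omega}f(\delta),\qquad f(s):=\cos s\;u+\sin s\;w .
$$

Start in $u$, and after each cycle apply the rotation $f(s)\mapsto f(s-\delta)$. The final states are $\phi_N=R(\delta)^Ne^{iN\omega}f(0)$ and $\psi_N=f(-\Theta)$. Answering YES on the projector onto $f(\arcsin\sqrt\beta)$ gives error rates exactly $\alpha$ and $\beta$. ∎

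The theorem also solves the problem for the combined criterion $P_f=P_{\rm loss}+P_{\rm error}$ proposed in Ref. [3]:

$$
\min P_f=\min_{\alpha,\beta:\ \Theta\ge0}\left\{(1-q)\alpha+q\left[1-(1-\beta)R(\Theta/N)^{2N}\right]\right\}.
$$

## IV. Semitransparent object case

Let the object transmit each photon with a complex amplitude $t$. We write $a=|t|<1$ and $\Delta=|1-t|$.

### A. $P_{\rm loss}$ and $P_{\rm error}$ with one photon per cycle

When at most one photon enters the object in a cycle, $K={\rm diag}(1,t)$. The ancilla remains arbitrary.

**Theorem 2.** *If $\sin\delta\le\Delta/(1+a)$, then*

$$
R(\delta)=\frac{1+a}{2}\sqrt{1-\frac{(1-a)^2}{\Delta^2}\sin^2\delta}+\frac{1-a}{2}\sqrt{1-\frac{(1+a)^2}{\Delta^2}\sin^2\delta}.\tag{5}
$$

*Otherwise $R(\delta)=0$. The optimum of Theorem 1 is reached by one photon in two paths. Some $N$-cycle strategy has $P_{\rm error}=0$ iff $\sin(\pi/2N)\le\Delta/(1+a)$.*

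*Proof.* Let $p$ be the one-photon population of $\rho$, and put $\ell=1-a^2$ and $s=\sin^2\delta$. Then ${\rm Tr}\,\rho K^\dagger K=1-\ell p$ and ${\rm Tr}\,\rho K^\dagger K-|{\rm Tr}\,\rho K|^2=\Delta^2p(1-p)$. The constraint in Eq. (2) becomes

$$
\Delta^2p(1-p)\ge s(1-\ell p).
$$

Because

$$
(1-\ell p)-(1+a)^2p(1-p)=[1-(1+a)p]^2,
$$

a feasible $p$ exists iff $s\le\Delta^2/(1+a)^2$. The best one is the smaller root,

$$
p_-=\frac{\Delta^2+\ell s-\sqrt{[\Delta^2-(1-a)^2s]\,[\Delta^2-(1+a)^2s]}}{2\Delta^2}=\frac{s}{\Delta^2}+O(s^2).\tag{6}
$$

Squaring the right side of Eq. (5) gives $1-\ell p_-$, as required. The purification $u=\sqrt{1-p_-}\,|1\rangle+\sqrt{p_-}\,|2\rangle$ is a single-photon state, and the rotation is a beam splitter with phases.

If the condition on $N$ fails, then $a>0$. So $K$ is invertible and $\phi_N\ne0$, and zero error would contradict Eq. (3) with $R=0$. If the condition holds, Theorem 1 supplies a strategy unless $a=0$ and $N=1$. In that case one sends the photon straight at the object. ∎

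For $t=a$ and $\alpha=\beta=0$, Eqs. (3) and (5) reproduce Eq. (1). The attaining protocol is then the one found in Refs. [3, 4]. The new statement is that no adaptive or ancilla-assisted strategy does better, at any $N$.

For large $N$, Eq. (6) gives

$$
\min P_{\rm loss}=q\,\frac{1-|t|^2}{|1-t|^2}\,\frac{\Theta^2}{N}+O(N^{-2}).\tag{7}
$$

With the rotation fixed at $\pi/2N$, no input state lowers the leading term of Eq. (1), whatever error is accepted [3]. Equation (7) lowers it by the factor $(2\Theta/\pi)^2$, which is about $0.51$ at $\alpha=\beta=0.05$.

### B. $P_{\rm loss}$ with multiphoton entangled input

Let $t=a$ and allow up to $m$ photons per cycle, so that $K=a^{\hat n}$ with $0\le\hat n\le m$. From $(K-a^m)(I-K)\ge0$ we obtain

$$
(1+a^m)\,{\rm Tr}\,\rho K\ge{\rm Tr}\,\rho K^2+a^m .
$$

Equality holds for mixtures of the photon numbers $0$ and $m$, and these mixtures realize every possible value of ${\rm Tr}\,\rho K^2$. They therefore suffice in Eq. (2).

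Hence Theorem 2 gives the exact optimum with $a$ replaced by $a^m$. It is attained by the entangled state $\sqrt{1-p_-}\,|m,0\rangle+\sqrt{p_-}\,|0,m\rangle$ of the two paths.

### C. $N\to\infty$ behavior of the absorbed dose

A multiphoton loss may deposit more than one photon, so $P_{\rm loss}$ could overstate this gain. We therefore consider the *dose* $D$, the mean number of photons absorbed when the object is present. The photon number is now unrestricted and $K=t^{\hat n}$.

**Theorem 3.** *For fixed $t$, the infimum of $D$ over $N$-cycle strategies with $P_{\rm error}=0$ is*

$$
\gamma\,\frac{\pi^2}{4N}+O(N^{-2}),\qquad \gamma=\min_{n\ge1}\frac{n(1-a^2)}{|1-t^n|^2}.
$$

*One always has $\gamma\le2/(1-e^{-1})^2<5.01$. For $t=a$, $\gamma$ is smaller than the single-photon value $(1+a)/(1-a)$ iff $a>\sqrt2-1$.*

*Proof.* Take a minimizing $n$ and run the protocol of Theorem 2 on the span of $|n,0\rangle$ and $|0,n\rangle$, with $t^n$ in place of $t$. After each cycle, measure the total photon number and stop if a photon is missing. Each cycle contributes at most $n(1-a^2)p_-$ to $D$, so Eq. (6) gives the upper bound.

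For the lower bound we may then assume $D=O(1/N)$. Every loss absorbs at least one photon, so $\|\phi_N\|^2\ge1-D$. In the notation of Theorem 1, $r_k\sin\delta_k$ is the distance from $Ku_k$ to the line through $u_k$. Hence

$$
r_k^2\sin^2\delta_k\le\|(K-I)u_k\|^2\le\frac{1-a^2}{\gamma}\langle u_k|\hat n|u_k\rangle .
$$

Counting in each cycle only the runs with no earlier loss,

$$
D\ge\sum_k\|\phi_{k-1}\|^2(1-a^2)\langle u_k|\hat n|u_k\rangle\ge\gamma\sum_k\|\phi_k\|^2\sin^2\delta_k\ge\gamma(1-D)\sum_k\sin^2\delta_k .
$$

It follows that $\delta_k^2=O(1/N)$ uniformly in $k$, so $\sin^2\delta_k=\delta_k^2\,[1-O(1/N)]$. The derivation of Eq. (4) holds in any dimension and gives $\sum_k\delta_k^2\ge\pi^2/4N$. This proves the lower bound. The two statements about $\gamma$ are checked in Appendix B. ∎

For example, at $t=a$ with $a^2=0.9$, the single-photon coefficient is about $38$, while $n=24$ gives about $4.7$.

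This is consistent with Ref. [3], where the second photon never meets the object. The gain is at a fixed number of cycles. As noted in Ref. [4], $n$ photons sent together act on the branch without loss like $n$ successive passages, so $P_{\rm loss}$ would not improve if each passage were counted as a cycle.

## V. Two object case

We now let both hypotheses absorb, and begin with an example.

### A. Two polarizers

Let $x,y$ be linear polarizations of one photon at $60^\circ$, so that $\langle x|y\rangle=1/2$. Object $A$ transmits $x$. Object $B$ transmits $y$ with a phase shift of $\pi$. Each absorbs the orthogonal polarization:

$$
K_A=|v\rangle\langle v|+|x\rangle\langle x|,\qquad K_B=|v\rangle\langle v|-|y\rangle\langle y| .
$$

Suppose the two current states have overlap $1-h$ with $h\le1/3$. Map them to

$$
\sqrt{1-2h}\;v+\sqrt{2h}\;x\qquad\text{and}\qquad\sqrt{1-2h}\;v+\sqrt{2h}\;y,
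$$

which have the same overlap. Each state passes its own object without loss, and the outputs have overlap $1-3h$. One cycle thus triples $h$ at no cost.

To start the process, send $\sqrt{1-p}\,v+\sqrt p\,x$ with $0\le p\le4/5$. The loss is $0$ under $A$ and $3p/4$ under $B$, and

$$
h=1-\frac{1-5p/4}{\sqrt{1-3p/4}}\ \ge\ 1-\frac{1-5p/4}{1-3p/4}\ \ge\ \frac p2 .
$$

Since $h$ runs continuously from $0$ to $1$, we can choose $p$ so that $h=3^{1-N}$. The remaining $N-1$ cycles make the states orthogonal, giving

$$
P_{\rm error}=0,\qquad\Lambda_A=0,\qquad\Lambda_B\le\tfrac92\,3^{-N}.\tag{8}
$$

If $v$ is realized as the photon in a reference path, the protocol needs only one photon and linear optics on three modes. A missing photon then identifies $B$, so the answer is always correct.

Any subspace that properly contains ${\rm span}\{v\}$ contains a one-photon state. If both channels were isometric there, both outputs of that state would be orthogonal to the vacuum. The state would then be parallel to both $x$ and $y$, which is impossible. So the exception of Ref. [8] does not apply, and yet Eq. (8) violates the $1/N$ law.

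*Remark.* For the crossed polarizer $K_B=|v\rangle\langle v|-|x\rangle\langle x^\perp|$, the inputs $\sqrt{1-h}\,v+\sqrt h\,x$ and $\sqrt{1-h}\,v+\sqrt h\,x^\perp$ go from overlap $1-h$ to $1-2h$ for $h\le1/2$. Their one-photon parts are orthogonal. The fidelity inequality stated at the end of Sec. 2 of the arXiv version of Ref. [8] would forbid any decrease in this situation, so it does not hold as stated there. We therefore prove every case below directly.

### B. $N\to\infty$ behavior for an arbitrary pair

Let $V_i=\ker(I-K_i^\dagger K_i)$ be the subspace that object $i$ transmits without loss, and let $W=V_A\cap V_B$. If $K_A=K_B$ on $W$, then

$$
J(x+y)=K_Ax+K_By\qquad(x\in V_A,\ y\in V_B)
$$

is a well-defined linear map on $V_A+V_B$. Put $\kappa=\|J\|$. Since $Jv=v$, we have $\kappa\ge1$. For the $60^\circ$ polarizers, $J$ exchanges $x-y$ and $x+y$, so $\kappa=\sqrt3$.

Let $L(N)$ be the infimum of $P_{\rm loss}$ over $N$-cycle strategies with $P_{\rm error}=0$, and set $L(N)=1$ if there are none. We write $\asymp$ for equality at large $N$ up to positive constant factors that depend only on the objects and $q$.

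**Theorem 4.** *If $K_A\neq K_B$ on $W$, then*

*(i) $L(N)=0$ for all large $N$.*

*If $K_A=K_B$ on $W$, exactly one of the following holds:*

*(ii) $\kappa>1$, and $L(N)\asymp\kappa^{-2N}$;*

*(iii) $\kappa=1$ and $V_A\ne V_B$, and $L(N)\asymp1/N$;*

*(iv) $V_A=V_B$, and $L(N)\asymp1$.*

*In cases (ii)–(iv) there is a constant $C>0$ such that every strategy, whose total error probability at equal priors is $P_e\le1/2$, satisfies*

$$
\max(\Lambda_A,\Lambda_B)\ge C\,\frac{(1-2P_e)^2}{\sum_{j=0}^{N-1}\kappa^{2j}}.\tag{9}
$$

Cases (i) and (iv), and the $O(1/N)$ upper bound with vanishing error, appear in Ref. [8]. Case (ii), the criterion $\kappa=1$ for the $1/N$ law, and the quadratic dependence on $1-2P_e$ are new.

We need two lemmas, both proved in Appendix C. In each, $1-h$ denotes the overlap of the two states without loss.

**Lemma 2.** *Let $z$ be a unit vector with $\nu=\|(K_A-K_B)z\|>0$, and let $0<p\le1/2$. The first cycle can produce $h\ge p\nu^2/4$ with loss at most $p$ under each hypothesis. There is no loss if $z\in W$.*

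**Lemma 3.** *Let $x\in V_A$, $y\in V_B$ and $\mu=\langle x|y\rangle-\langle K_Ax|K_By\rangle$. Suppose that $0<h\le1$, $\epsilon\ge0$ and*

$$
\epsilon\left(\frac{\|x-y\|^2}{2h}+\frac{\|x+y\|^2}{2}\right)\le1.\tag{10}
$$

*Then one cycle can change the overlap from $1-h$ to $|1-h-\epsilon\mu|$, with no loss under either hypothesis.*

*Proof of Theorem 4.* If $K_A=K_B$ on $W$ and $V_A=V_B$, then $J$ is a restriction of $K_A$ and $\kappa=1$. So the cases are exclusive and exhaustive.

**Lower bounds.** Let $P_i$ project onto $V_i$, and choose $\lambda>0$ with $I-K_i^\dagger K_i\ge\lambda(I-P_i)$ for both $i$. Put $\tilde\psi_k=U_k\psi_{k-1}$, $\tilde\phi_k=U_k\phi_{k-1}$ and

$$
a_k=\|(I-P_A)\tilde\psi_k\|,\qquad b_k=\|(I-P_B)\tilde\phi_k\|,\qquad\Lambda=\max(\Lambda_A,\Lambda_B).
$$

Since $\|\psi_{k-1}\|^2-\|\psi_k\|^2\ge\lambda a_k^2$, we have $\sum_ka_k^2\le\Lambda/\lambda$. Likewise $\sum_kb_k^2\le\Lambda/\lambda$. Next,

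$$
\psi_k-\phi_k=J(P_A\tilde\psi_k-P_B\tilde\phi_k)+K_A(I-P_A)\tilde\psi_k-K_B(I-P_B)\tilde\phi_k .
$$

Tensoring with the ancilla does not change $\|J\|$. So $d_k=\|\psi_k-\phi_k\|$ obeys

$$
d_k\le\kappa\,d_{k-1}+(\kappa+1)(a_k+b_k),\qquad d_0=0 .
$$

With $\sigma_N=\sum_{j<N}\kappa^{2j}$, iteration and the Cauchy–Schwarz inequality give $d_N\le2(\kappa+1)\sqrt{\sigma_N\Lambda/\lambda}$. Consequently,

$$
1-2P_e=\Pr(A|A)-\Pr(A|B)\le\Lambda+2d_N\le\left[1+\frac{4(\kappa+1)}{\sqrt\lambda}\right]\sqrt{\sigma_N\Lambda}.
$$

This is Eq. (9). If $P_{\rm error}=0$ then $P_e\le\Lambda$, and $P_{\rm loss}\ge\min(q,1-q)\Lambda$ always holds. The lower bounds in (ii) and (iii) follow.

In case (iv) we use the telescoping argument of Ref. [4]. The operator $M=I-K_A^\dagger K_B$ and its adjoint both vanish on $W$, and $\|M\|\le2$. Orthogonal final states therefore require

$$
1=\sum_k\langle\tilde\psi_k|M|\tilde\phi_k\rangle\le2\sum_ka_kb_k\le2\Lambda/\lambda .
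$$

**Upper bound in (iii).** By symmetry, take a unit vector $z\in V_A\setminus V_B$. Then $t=\langle K_Az|K_Bz\rangle$ has $|t|<1$. Use inputs in the span of $v\otimes e_1$ and $z\otimes e_0$, where $e_0,e_1$ are orthonormal ancilla states.

After each cycle, test whether the state lies in the span of $v\otimes e_1$ and $K_Az\otimes e_0$. If it does not, answer $B$. If it does, map it back to the input span. Under $A$ this procedure acts as the identity. Under $B$, the branch that has no loss and passes the test evolves by ${\rm diag}(1,t)$. Theorem 2 and Eq. (7) give $L(N)=O(1/N)$.

**Reaching orthogonality from a fixed gap.** Suppose some pair $x,y$ in Lemma 3 has $\mu\ne0$, and suppose $h\ge\eta$ for a fixed $\eta>0$. Change the phase of $y$ so that $\mu>0$. Let $\epsilon_0$ give equality in Eq. (10) at $h=\eta$. Applying Lemma 3 repeatedly with $\epsilon=\min\{\epsilon_0,(1-h)/\mu\}$ makes the states orthogonal, without loss, within $N_0=\lceil1/(\epsilon_0\mu)\rceil$ cycles.

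**Case (i).** Choose a unit vector $z\in W$ with $K_Az\ne K_Bz$, and apply Lemma 2 with $p=1/2$. Then use the previous step with $x=y=z$, for which $\mu=1-\langle K_Az|K_Bz\rangle\ne0$.

**Upper bound in (ii).** Choose $x\in V_A$ and $y\in V_B$ with $\|x-y\|^2=2$ and $\|K_Ax-K_By\|^2=2\kappa^2$. Expanding both norms gives ${\rm Re}\,\mu=\kappa^2-1>0$.

Put $b=\|x+y\|^2/2$ and apply Lemma 3 with $\epsilon=h/(1+bh)$, so that $h-bh^2\le\epsilon\le h$. For complex $s$ we have $|1-s|\le1-{\rm Re}\,s+|s|^2/2$. Taking $s=h+\epsilon\mu$, the new value $h'$ satisfies

$$
h'\ge\kappa^2h(1-Eh),\qquad E=\frac{(\kappa^2-1)b+(1+|\mu|)^2/2}{\kappa^2}.
$$

Let $\eta=\min\{1/(2E),\,(\kappa^2-1)/(4E)\}$. For $h<\eta$, the last inequality gives $1/h'\le\kappa^{-2}(1/h+2E)$. If $h_0,\dots,h_{j-1}<\eta$, it follows that

$$
\frac1{h_j}\le\frac{\kappa^{-2j}}{h_0}+\frac{2E}{\kappa^2-1}\le\frac{\kappa^{-2j}}{h_0}+\frac1{2\eta}.
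$$

Hence any $h_0\ge2\eta\kappa^{-2j}$ grows to at least $\eta$ within $j$ cycles, and $N_0$ further cycles give orthogonality.

Take $j=N-1-N_0$. Since $\kappa>1$, we have $K_A\ne K_B$, so Lemma 2 applies for some $z$. For large $N$ it supplies the required $h_0$ with $p=8\eta\kappa^{-2j}/\nu^2$. Only the first cycle can cause a loss, so $L(N)\le p=O(\kappa^{-2N})$. ∎

## VI. Conclusion and outlook

For one object against an empty path, the optimization over all adaptive strategies reduces to the single-cycle program of Eq. (2), and a stationary Zeno protocol is optimal at every $N$. For a semitransparent object, an idler does not help, whereas entangled multiphoton pulses reduce both the loss probability and the dose for weak absorbers. For two objects, the norm $\kappa$ decides whether the $1/N$ law holds. When $\kappa>1$, an exponentially weak first probe can be amplified to a perfect distinction without further loss.

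We have assumed known objects and lossless control operations, and the multiphoton protocol needs nonlinear operations. Theorem 4 fixes the rates but not their prefactors. The exact finite-$N$ optimum for two absorbing objects remains open; it would also describe an interferometer with background loss in the object path.

## Appendix A: Proof of Lemma 1

We may assume that all $R(\delta_k)>0$. For two angles, let $\rho_1,\rho_2$ be optimal, write $R_i=R(\delta_i)$, and set

$$
\rho=\frac{R_2\rho_1+R_1\rho_2}{R_1+R_2}.
$$

Then ${\rm Tr}\,\rho K^\dagger K=R_1R_2$. The arithmetic–geometric mean inequality and the concavity of the cosine give

$$
|{\rm Tr}\,\rho K|\le\frac{R_1R_2(\cos\delta_1+\cos\delta_2)}{R_1+R_2}\le\sqrt{R_1R_2}\,\cos\frac{\delta_1+\delta_2}{2}.
$$

So $\rho$ is feasible at the mean angle, which proves the case $N=2$. Induction gives the case $N=2^j$.

For general $N$, append $2^j-N$ copies of $\bar\delta$ and cancel $R(\bar\delta)^{2^j-N}$. This factor is positive because $R(\bar\delta)\ge R(\max_k\delta_k)>0$. ∎

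## Appendix B: Properties of $\gamma$

For $a=0$ we have $\gamma=1$. Otherwise write $a=e^{-s}$ and take $n=\lceil1/s\rceil$. Then $|1-t^n|\ge1-a^n\ge1-e^{-1}$, and

$$
n(1-a^2)\le(1+1/s)(1-e^{-2s})\le2 .
$$

The last step is equivalent to $\tanh s\le s$. This proves the uniform bound.

For $t=a$, the value at $n$ is smaller than the value at $1$ iff $n<(1+a+\dots+a^{n-1})^2$. For $n=2$ this means $a>\sqrt2-1$. If $a\le\sqrt2-1$, the right side is at most $(2-\sqrt2)^{-2}<3$, so no $n\ge3$ helps either. ∎

## Appendix C: Proofs of Lemmas 2 and 3

For Lemma 2, send $\sqrt{1-p}\,v\otimes e_1+\sqrt p\,z\otimes e_0$. The statements about loss are immediate. The Gram determinant of the two outputs is

$$
p(1-p)\nu^2+p^2\left(\|K_Az\|^2\|K_Bz\|^2-|\langle K_Az|K_Bz\rangle|^2\right)\ge\frac{p\nu^2}{2}.
$$

It also equals $\|\psi_1\|^2\|\phi_1\|^2\,[1-(1-h)^2]$, which is at most $2h$. ∎

For Lemma 3, let

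$$
G=\begin{pmatrix}1&1-h\\1-h&1\end{pmatrix}
$$

and let $X$ be the Gram matrix of $x,y$. By Eq. (10),

$$
\epsilon\,{\rm Tr}(G^{-1}X)=\epsilon\left(\frac{\|x-y\|^2}{2h}+\frac{\|x+y\|^2}{2(2-h)}\right)\le1 .
$$

A positive semidefinite matrix of trace at most one is at most $I$. Applied to $\epsilon\,G^{-1/2}XG^{-1/2}$, this shows $G-\epsilon X\ge0$. Hence $G-\epsilon X$ is the Gram matrix of two ancilla vectors $\zeta_A,\zeta_B$ orthogonal to $e_0$. The vectors

$$
\sqrt\epsilon\,x\otimes e_0+v\otimes\zeta_A,\qquad\sqrt\epsilon\,y\otimes e_0+v\otimes\zeta_B
$$

have Gram matrix $G$, so the current pair can be mapped to them. Each passes its own object without loss, and the outputs have inner product $1-h-\epsilon\mu$. ∎

## References

[1] A. C. Elitzur and L. Vaidman, Found. Phys. **23**, 987 (1993).

[2] P. Kwiat, H. Weinfurter, T. Herzog, A. Zeilinger, and M. A. Kasevich, Phys. Rev. Lett. **74**, 4763 (1995).

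[3] Y. Zhou and M.-H. Yung, *Interaction-free measurement study as a quantum channel discrimination problem*, arXiv:1703.03976.

[4] G. Mitchison and S. Massar, Phys. Rev. A **63**, 032105 (2001).

[5] S. Massar, G. Mitchison, and S. Pironio, Phys. Rev. A **64**, 062303 (2001).

[6] C. F. Wildfeuer, *Counterfactual quantum sensing: What interaction-free measurement can and cannot buy*, arXiv:2607.25699.

[7] A. Chaturvedi, J. Escandón-Monardes, E. S. Gómez, G. Lima, and S. P. Walborn, *Optimal interaction free localization with multipath interferometers*, arXiv:2607.26293.

[8] M. Hasenöhrl and M. M. Wolf, Ann. Henri Poincaré **23**, 3331 (2022); arXiv:2010.00623.

[9] A. Acín, Phys. Rev. Lett. **87**, 177901 (2001).

[10] R. Duan, Y. Feng, and M. Ying, Phys. Rev. Lett. **103**, 210501 (2009).

[11] C. Lu, J. Chen, and R. Duan, *Optimal perfect distinguishability between unitaries and quantum operations*, arXiv:1010.2298.

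[12] H. Barnum, M. Saks, and M. Szegedy, in *Proceedings of the 18th IEEE Conference on Computational Complexity* (2003), p. 179.

[13] A. Belovs and D. Yolcu, *One-way ticket to Las Vegas and the quantum adversary*, arXiv:2301.02003.

[14] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge University Press, 2010).
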